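\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dive}{div}

\title{The Cauchy problem for Pleba\'nski's heavenly equation\\
is generically unsolvable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Manakov and Santini gave a formal solution, by inverse scattering, of the
Cauchy problem for Pleba\'nski's second heavenly equation, which describes
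self-dual Einstein metrics of split signature. We prove that this problem
has no classical solution for generic smooth, rapidly decreasing data,
however small the data and however short the time. The obstruction is
local. A solution would fill in a CR structure on the initial hypersurface
from its pseudoconvex side, and for generic data this structure has no
nonconstant CR distributions.
\end{abstract}

\section{Introduction}

Many integrable equations in more than two variables express the
commutation of vector fields which depend on a spectral parameter. An
inverse scattering transform for such equations was introduced in
\cite{MS1} and developed in \cite{MS2}. See \cite{GSW} for an account of
the analytic problems involved in making it rigorous.

This paper concerns the equation treated in \cite{MS1}, the second heavenly
equation of Pleba\'nski \cite{Pl}:
\begin{equation}\label{heav}
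\theta_{tx}-\theta_{zy}+\theta_{xx}\theta_{yy}-\theta_{xy}^{2}=0 .
\end{equation}
Its real solutions are local potentials for self-dual Ricci-flat metrics of
signature $(2,2)$. The Cauchy problem is to solve \eqref{heav} with
\begin{equation}\label{data}
\theta(x,y,z,0)=\theta^{0}(x,y,z),
\end{equation}
where $\theta^{0}$ is real, smooth and rapidly decreasing. To our
knowledge, it has been open whether this problem has solutions, even for
small data and short times. We show that in general it does not.

Let $O\subset\R^{3}$ be open. By a \emph{forward solution on $O$} we mean a
real function $\theta$ on $O\times[0,T)$, for some $T>0$, which satisfies
\eqref{data} on $O$, satisfies \eqref{heav} in the sense of distributions
for $t>0$, and whose derivatives in $(x,y,z)$ of order at most four are
continuous on $O\times[0,T)$. Backward solutions are defined in the same
way on $O\times(-T,0]$. We ask for no differentiability in $t$ and no
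condition at infinity. Thus it does not matter how $\p_x^{-1}$ is
interpreted when \eqref{heav} is written as an evolution equation.

It is useful to look first at the equation linearised at zero,
$\theta_{tx}=\theta_{zy}$. This is solved by
\[
\widehat{\theta}(\xi,t)=e^{it\xi_y\xi_z/\xi_x}\,\widehat{\theta^{0}}(\xi),
\]
and the solution is continuous in $t$, with constant norm, in every Sobolev
space. Nor is there a formal obstruction for \eqref{heav} itself, since the
Taylor coefficients in $t$ can be found one at a time by integrating in
$x$. The linearisation at a general solution, however, has symbol
\[
\tau\xi_x-\xi_y\xi_z+\theta_{yy}\xi_x^{2}-2\theta_{xy}\xi_x\xi_y
+\theta_{xx}\xi_y^{2}.
\]
Along its bicharacteristics $\dot t=\xi_x$, and
$\ddot t=-\theta_{xxx}\xi_y^{2}$ wherever $\dot t=0$. Where
$\theta_{xxx}>0$, therefore, some rays leave the initial hypersurface and
return to it. This suggests that the data cannot be prescribed freely
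there.

Our proof does not use these rays. It uses the complex vector field
\begin{equation}\label{L0}
L^{0}=\p_z+(i+\theta^{0}_{xy})\,\p_x-\theta^{0}_{xx}\,\p_y ,
\end{equation}
which is the scattering operator of \cite{MS1} with spectral parameter $i$.
In \S\ref{surface} we show that a solution of the Cauchy problem produces
nonconstant solutions of $L^{0}h=0$. In \S\ref{generic} we show that for
generic data there are none.

Let $\mathcal F$ be the Fr\'echet space of real Schwartz functions on
$\R^{3}$, or else that of real smooth functions supported in a fixed closed
ball.

\begin{maintheorem}
There is a dense $G_\delta$ subset of $\mathcal F$, every element
$\theta^{0}$ of which has the following properties.
\begin{enumerate}
\item[\textup{1)}] On any open subset of $\{\theta^{0}_{xxx}\neq0\}$, every
distribution $h$ with $L^{0}h=0$ is locally constant.
\item[\textup{2)}] The problem \eqref{heav}, \eqref{data} has no forward
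solution on any neighbourhood of a point where $\theta^{0}_{xxx}>0$, and no
backward solution on any neighbourhood of a point where
$\theta^{0}_{xxx}<0$.
\item[\textup{3)}] The problem has neither a forward nor a backward
solution on $\R^{3}$. In particular it has no solution in
$C([0,T];H^{s}_{\mathrm{loc}}(\R^{3}))$ for any $T>0$ and $s>11/2$.
\end{enumerate}
\end{maintheorem}

\begin{remark}
Since the set is dense, it contains compactly supported data which are as
small as we please in any given $C^{k}$ norm. Moreover, any Schwartz datum
for which the problem can be solved is a limit of data for which it cannot.
\end{remark}

\subsection*{Earlier work}
Penrose's twistor construction \cite{Pe1} gives the local analytic
solutions of \eqref{heav}. The formulation by commuting volume-preserving
vector fields is that of Mason and Newman \cite{MN}. LeBrun and Mason
\cite{LM} constructed smooth self-dual conformal structures of split
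signature from twistor data. Manakov and Santini \cite{MS1,MS2} start
instead from Cauchy data. Their method is formal, and uses nonconstant
eigenfunctions of the scattering operator for nonreal values of the
spectral parameter. By part 1) these do not exist in general. For the
Pavlov equation, a three-dimensional relative of \eqref{heav}, the
eigenfunctions solve a Beltrami equation in the plane, and Grinevich,
Santini and Wu \cite{GSW} justified the method for small data. The Main
Theorem shows that their result has no analogue for \eqref{heav}.

Our tools come from the theory of CR structures. Complex vector fields with
only constant local solutions were found by Nirenberg \cite{Ni}. Jacobowitz
and Treves \cite{JT} showed that this behaviour is typical, and Rosay
\cite{Ro} gave examples with no nonconstant distribution solutions. Penrose
\cite{Pe2} pointed out the relevance of such structures to twistor theory.
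These results do not apply directly to the fields \eqref{L0}, which depend
on a single real function and are divergence-free. Our
Lemma~\ref{moment} is a form of Nirenberg's argument, and \S\ref{generic}
adapts it to this family. Divergence-free fields are also the subject of a
conjecture of Trautman \cite{Tr}, which part 1) contradicts. We claim no
priority on that point: we recall that a counterexample has been announced
by S.~Curry, though we have not been able to consult it.

For smooth complex structures, Catlin \cite{Ca} and Hanges and Jacobowitz
\cite{HJ} proved that a strictly pseudoconvex boundary is locally
embeddable. Proposition~\ref{necessary} is a weak version of their theorem
which holds at the regularity available here.

\section{Commuting vector fields and the heavenly equation}\label{lax}

For a real or complex function $u$, put
\[
X_u=u_y\p_x-u_x\p_y .
\]
This field is divergence-free, and
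\begin{equation}\label{poisson}
X_uv=-X_vu,\qquad [X_u,X_v]=X_{X_uv}.
\end{equation}

Let $\theta$ be a forward solution. By \eqref{heav}, $\theta_{tx}$ and its
space derivatives of order at most two are continuous. Hence $\theta_{xx}$
and $\theta_{xy}$ are $C^{1}$ in all four variables, up to $t=0$. The
coefficient $\theta_{yy}$ need only be continuous in $t$. Set
\[
A=\p_z+X_{\theta_x},\qquad B=\p_t+X_{\theta_y},\qquad
L=A+i\p_x,\qquad M=B+i\p_y .
\]
At $t=0$ we have $L=L^{0}$. The bracket $[M,L]$ involves no time derivative
of $\theta_{yy}$. By \eqref{poisson} it equals $X_E$, where $E$ is the left
side of \eqref{heav}. So
\begin{equation}\label{commute}
[M,L]=0 .
\end{equation}

The fields $A,\p_x,B,\p_y$ form a frame. Define an almost complex structure
by $JA=\p_x$ and $JB=\p_y$. Its vectors of type $(0,1)$ are spanned by $L$
and $M$, and its forms of type $(1,0)$ by
\[
\alpha=dx-(i+\theta_{xy})\,dz-\theta_{yy}\,dt,\qquad
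\beta=dy+\theta_{xx}\,dz+(\theta_{xy}-i)\,dt .
\]
Expanding and using \eqref{heav}, we find
\begin{equation}\label{Omega}
\Omega:=\alpha\wedge\beta
=d(x-iz)\wedge d(y-it)+d(\theta_x\,dz+\theta_y\,dt).
\end{equation}
Thus $\Omega$ is a continuous, nowhere vanishing $(2,0)$-form which is
closed as a current. For a $C^{1}$ function $\phi$,
\begin{equation}\label{dphi}
d\phi\wedge\Omega=(L\phi\,dz+M\phi\,dt)\wedge\Omega .
\end{equation}

Write $d^{c}\phi=-d\phi\circ J$. Evaluating on the frame gives
\[
\eta:=d^{c}t=dy+\theta_{xx}\,dz+\theta_{xy}\,dt,
\]
which is of class $C^{1}$. Finally,
\begin{equation}\label{levi}
[A,\p_x]=\theta_{xxx}\,\p_y-\theta_{xxy}\,\p_x,\qquad
-d\eta(A,JA)=\theta_{xxx}.
\end{equation}
The first formula shows that $\re L$, $\im L$ and their bracket span
$\R^{3}$ wherever $\theta_{xxx}\neq0$. It holds for the field $L^{0}$ of
any smooth function $\theta^{0}$, whether or not a solution exists. The
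second shows that $\{t>0\}$ is strictly pseudoconvex at boundary points
where $\theta^{0}_{xxx}>0$.

\section{Theorems of Hill--Taylor, H\"ormander and Zachmanoglou}
\label{quoted}

We use the following four results.

\medskip\noindent\textbf{(A)} (Hill and Taylor \cite{HT}.) An almost complex
structure of class $C^{1}$ whose $(0,1)$ vector fields are closed under
brackets has local holomorphic coordinates of class $C^{1}$.

\medskip\noindent\textbf{(B)} (Grauert, Narasimhan, Richberg; see
\cite{De}.) A complex manifold with a continuous strictly plurisubharmonic
exhaustion function is Stein.

\medskip\noindent\textbf{(C)} (H\"ormander's estimate.) Let $D$ be a Stein
surface, and let $\psi\colon D\to[0,1]$ be a continuous function such that
the current $\omega=dd^{c}\psi$ is a continuous positive definite form. If
$f$ is a $\bar\p$-closed $(2,1)$-form, square integrable for $\omega$, then
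there is a $(2,0)$-form $g$ with
\[
\bar\p g=f,\qquad
\int_D g\wedge\bar g\le C\int_D\abs{f}_\omega^{2}\,\omega^{2},
\]
where $C$ is an absolute constant.

For smooth $\psi$ this is \cite[Theorem VIII.6.1]{De}. In general,
Richberg's theorem \cite[I.5.21]{De} gives a smooth function within $1$ of
$\psi$ whose $dd^{c}$ is at least $\omega/2$. The estimate follows because,
for forms of type $(2,1)$, the density $\abs f_\omega^{2}\omega^{2}$
decreases when $\omega$ increases \cite[Lemma VIII.6.3]{De}.

\medskip\noindent\textbf{(D)} (Zachmanoglou \cite{Za}; see also Bony
\cite{Bo}.) Let $L$ be a complex vector field with real-analytic
coefficients on a connected open set $U\subset\R^{3}$, such that $\re L$,
$\im L$ and their bracket span at every point. A distribution solution of
$Lh=0$ which vanishes on a nonempty open set vanishes on $U$.

\medskip
We also use the fact that a weak identity $d\sigma=\sigma'$ between locally
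square integrable forms is preserved by $C^{1}$ changes of coordinates.
This follows by mollifying $\sigma$.

\section{The complex surface}\label{surface}

In this section we prove a necessary condition for solvability.

\begin{proposition}\label{necessary}
Let $\theta^{0}$ be smooth, with $\theta^{0}_{xxx}(p)>0$. If there is a
forward solution on a neighbourhood of $p$, then $L^{0}h=0$ has a
nonconstant distribution solution on every sufficiently small ball centred
at $p$.
\end{proposition}

We take $p=0$. The plan is to correct a linear function to a holomorphic
function on a small half-ball, and then to take its boundary value.

\subsection{Holomorphic coordinates}
In the given coordinates $J$ is only continuous, so we first change them.
Let $\Phi_t$ be the flow of the time-dependent field $b=X_{\theta_y}$, with
$\Phi_0$ the identity. The field $b$ and its first two space derivatives
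are continuous. Hence the same is true of $\Phi_t$, and
$\p_tD\Phi_t=(Db\circ\Phi_t)D\Phi_t$ is continuous as well. Therefore
$D\Phi_t(q)$ is $C^{1}$ in $(q,t)$, and
\[
(q,t)\mapsto(\Phi_t(q),t)
\]
is a $C^{1}$ change of coordinates near the origin in $\{t\ge0\}$.

In the coordinates $(q,t)$ the two fields become
\[
\widetilde L=\Phi_t^{*}L,\qquad \widetilde M=\p_t+i\,\Phi_t^{*}\p_y .
\]
Both are $C^{1}$ up to $t=0$, and so is $J$. By \eqref{commute},
\[
[\widetilde M,\widetilde L]
=\Phi_t^{*}\bigl(\p_tL+[b,L]+i[\p_y,L]\bigr)=\Phi_t^{*}[M,L]=0 .
\]
By (A), the part of $\{t>0\}$ near the origin is a complex surface. Its
holomorphic charts are $C^{1}$ in either system of coordinates.

\subsection{Pseudoconvexity}
Let
\[
\rho=\abs q^{2}+t^{2},\qquad D_r=\{t>0,\ \rho<r^{2}\}.
\]
Since $J$ is $C^{1}$ in the coordinates $(q,t)$, the form $dd^{c}\rho$ is
continuous up to $t=0$. At the origin $d\rho=0$, so there
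\[
dd^{c}\rho(V,JV)=2\abs V^{2}+2\abs{JV}^{2}.
\]
Thus near the origin $dd^{c}\rho$ defines a metric uniformly equivalent to
the Euclidean one.

Next, in the original coordinates,
\[
t\,dd^{c}(-\log t)(V,JV)=\frac{dt(V)^{2}+\eta(V)^{2}}{t}-d\eta(V,JV).
\]
The last term is a continuous quadratic form in $V$. Near the origin it is
positive definite on $\ker dt\cap\ker\eta$, by \eqref{levi}, because this
plane is spanned by $A$ and $JA$. The right side is therefore positive
definite on $D_r$ when $r$ is small.

It follows that $-\log t-\log(r^{2}-\rho)$ is a continuous strictly
plurisubharmonic exhaustion of $D_r$. By (B), $D_r$ is Stein for all small
$r$.

\subsection{A holomorphic function}
From now on we work in the original coordinates. Let
\[
\ell=x-\bigl(i+\theta_{xy}(0)\bigr)z-\theta_{yy}(0)\,t .
\]
The functions $L\ell=\theta_{xy}-\theta_{xy}(0)$ and
$M\ell=\theta_{yy}-\theta_{yy}(0)$ are continuous and vanish at the origin.
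By \eqref{Omega} and \eqref{dphi}, the $\bar\p$-closed form
\[
f=\bar\p(\ell\,\Omega)=d\ell\wedge\Omega
\]
satisfies $\norm f_{L^{2}(D_r)}=o(r^{2})$ as $r\to0$.

Apply (C) on $D_r$ with $\psi=\rho/r^{2}$. Dividing the metric by $r^{2}$
multiplies the squared $L^{2}$ norm of a $3$-form in four real dimensions
by $r^{2}$. Writing $g=v\,\Omega$, we obtain a function $v$ with
\begin{equation}\label{small}
\norm v_{L^{2}(D_r)}\le Cr\norm f_{L^{2}(D_r)}=o(r^{3}),
\end{equation}
such that $H=\ell-v$ satisfies $d(H\Omega)=0$. Test this equation against
the forms $\phi\,dt$ and $\phi\,dz$, and use \eqref{dphi}. The result is
\begin{equation}\label{weak}
\int H\,L\phi=\int H\,M\phi=0\qquad
\text{for all }\phi\in C_c^{\infty}(D_r),
\end{equation}
where the integrals are with respect to Lebesgue measure.

\subsection{The boundary value}
There is a constant $c>0$ such that $D_r$ contains $B_{cr}\times(0,cr)$ for
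all small $r$. Here $B_a\subset\R^{3}$ is the ball of radius $a$ about the
origin. Write $M=\p_t+m$, where $m=i\p_y+X_{\theta_y}$ is a bounded,
divergence-free field in the space variables. The second equation in
\eqref{weak} gives
\[
\p_tv=-\dive(vm)+M\ell .
\]

On the fixed cylinder $B_c\times(0,c)$, set $v_r=r^{-1}v(r\,\cdot\,)$. By
\eqref{small}, $v_r\to0$ in $L^{2}$. Also
\[
\p_tv_r=-\dive\bigl(v_r\,m(r\,\cdot\,)\bigr)+(M\ell)(r\,\cdot\,)
\longrightarrow0\quad\text{in }L^{2}\bigl((0,c);H^{-1}(B_c)\bigr).
\]
Hence $v_r$ belongs to $C([0,c];H^{-1}(B_c))$ and tends to zero in that
space. In particular $H$ has a boundary value $h\in H^{-1}(B_{cr})$, and
\[
r^{-1}h(r\,\cdot\,)\longrightarrow\ell|_{t=0}\quad\text{in }H^{-1}(B_c).
\]
The limit is not constant, and the constants form a closed subspace. So $h$
is not constant when $r$ is small.

Let $\phi\in C_c^{\infty}(B_{cr})$. The first equation in \eqref{weak}
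shows that $\pair{H(t)}{L\phi}=0$ for almost every $t$. The function $H(t)$
is continuous in $t$ with values in $H^{-1}$, and $L\phi$ is continuous in
$t$ with values in $H^{1}_{0}$. The identity therefore holds at $t=0$.
Since $L^{0}$ is divergence-free, it says that $L^{0}h=0$. This proves
Proposition~\ref{necessary}.\qed

\section{Generic data}\label{generic}

We now work on $\R^{3}$. The pairing $\pair{\cdot}{\cdot}$ of distributions
with test functions is complex bilinear. The fields $L^{0}$ and $X_u$ are
divergence-free, so each is the negative of its transpose.

For the next two lemmas, let $U$ be an open ball on which $\theta^{0}$ is
real-analytic and $\theta^{0}_{xxx}\neq0$. Let $z_0$ be the $z$-coordinate
of its centre. By the Cauchy--Kovalevskaya theorem, there are analytic
solutions $G_1,G_2$ of $L^{0}G=0$ on a smaller concentric ball $U'$ which
equal $x$ and $y$ on $\{z=z_0\}$. Shrinking $U'$, we may assume that
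$X_{G_1}$ and $X_{G_2}$ are linearly independent over $\C$ at every point
of $U'$. Put
\[
G_3=iG_1,\qquad G_4=iG_2 .
\]
By \eqref{poisson},
\begin{equation}\label{symm}
[L^{0},X_{G_j}]=X_{L^{0}G_j}=0 .
\end{equation}

\begin{lemma}\label{moment}
Every point $q\in U'$ is the centre of arbitrarily small balls
$W\subset V\subset U'$ with the following property. If $h$ is a
distribution on $V$ and $L^{0}h$ has compact support in $W$, then
$\pair{L^{0}h}{G_j}=0$ for $j=1,\dots,4$.
\end{lemma}

\begin{proof}
The common kernel of $dG_1$ and $dG_2$ is spanned by $L^{0}$, and contains
no nonzero real vector. So $(G_1,G_2)$ embeds a neighbourhood of $q$ as a
real hypersurface in $\C^{2}$. By \eqref{levi} this hypersurface is
strictly pseudoconvex. Its Levi polynomial at $q$, taken with the
appropriate sign, gives a smooth function $w$ with
\[
L^{0}w=0,\qquad w(q)=0,\qquad \re w(q')\ge c\abs{q'-q}^{2}
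\]
on a small ball $V$ centred at $q$, where $c>0$. Choose $\epsilon>0$ so
that $V\cap\{\abs w\le\epsilon\}$ is compact, and choose $W$ so that
$\abs w<\epsilon/2$ on $W$.

Let $G=G_j$. Define a distribution $I$ on the disc
$\{\abs\zeta<\epsilon\}\subset\C$ by
\[
\pair I\psi=\pair h{G\,(L^{0}\bar w)\,\psi\circ w}.
\]
Since $L^{0}(G\,\psi\circ w)=G\,(L^{0}\bar w)\,\psi_{\bar\zeta}\circ w$,
we have
\begin{equation}\label{push}
-\pair I{\psi_{\bar\zeta}}=\pair{L^{0}h}{G\,\psi\circ w}.
\end{equation}
Thus $I$ is holomorphic on the annulus $\epsilon/2<\abs\zeta<\epsilon$. It
vanishes where $\re\zeta<0$, because $w$ takes no values there. So it
vanishes on the whole annulus. Now take $\psi=1$ on
$\abs\zeta\le3\epsilon/4$ in \eqref{push}.
\end{proof}

Fix four such pairs $W_j\subset V_j$, $j=1,\dots,4$, with the $V_j$
pairwise disjoint. The data may be perturbed only by real functions. The
next lemma shows that four real functions are enough.

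\begin{lemma}\label{four}
Let $N\ge1$ be an integer, and let $\chi\in C_c^{\infty}(U)$ have integral
zero. There are real functions $u_j\in C_c^{\infty}(W_j)$ such that
\[
\Bigl|\re\pair h\chi-\sum_{j=1}^{4}\re\pair{X_{G_j}h}{u_j}\Bigr|
\le\frac1{2N}\norm h_{H^{-N}(U)}
\]
for every $h\in H^{-N}(U)$ with $L^{0}h=0$.
\end{lemma}

\begin{proof}
These solutions $h$ form a closed subspace $Y$ of $H^{-N}(U)$, which we
regard as a real Hilbert space. As the $u_j$ vary, the sums in the
statement form a linear space of continuous functionals on $Y$. We must
show that $\re\pair\cdot\chi$ lies in its norm closure. Since
$\int\chi=0$, it is enough to show that any $h\in Y$ annihilated by all
these functionals is constant.

For such an $h$, put $k_j=X_{G_j}h$. By \eqref{symm}, $L^{0}k_j=0$ on $U'$.
By assumption, $k_j$ is purely imaginary on $W_j$. There it is annihilated
by $\re L^{0}$ and $\im L^{0}$ separately, and hence by their bracket. By
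\eqref{levi} it is constant on $W_j$, and by (D) it equals the same
imaginary constant throughout $U'$.

But $k_3=ik_1$ and $k_4=ik_2$, so all four constants are zero. Since
$X_{G_1}$ and $X_{G_2}$ are independent, $h_x=h_y=0$ on $U'$. Then $h_z=0$
there also, because $L^{0}h=0$. So $h$ is constant on $U'$, and by (D) it
is constant on $U$.
\end{proof}

We can now prove the Main Theorem. For $\theta^{0}\in\mathcal F$, write
$L[\theta^{0}]$ for the field \eqref{L0}. Let $U$ be a ball, let
$\chi\in C_c^{\infty}(U)$ have integral zero, and let $N\ge1$ be an
integer. Define $\mathcal E(U,\chi,N)$ to be the set of
$\theta^{0}\in\mathcal F$ such that $\abs{\theta^{0}_{xxx}}\ge1/N$ on
$\overline U$ and there is an $h$ with
\begin{equation}\label{E}
L[\theta^{0}]\,h=0\ \text{ on }U,\qquad
\norm h_{H^{-N}(U)}\le N,\qquad \pair h\chi=1 .
\end{equation}
This set is closed. Indeed, if $\theta^{0}_n\to\theta^{0}$ in $\mathcal F$,
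then a subsequence of the corresponding $h_n$ converges weakly, and the
limit satisfies \eqref{E}.

We claim that $\mathcal E=\mathcal E(U,\chi,N)$ has empty interior. Suppose
that $\theta^{0}$ is an interior point. Choose a compactly supported
$\kappa\in\mathcal F$ equal to $1$ near $\overline U$. This is possible for
either choice of $\mathcal F$, because $\theta^{0}_{xxx}\ne0$ near
$\overline U$. Replacing $\theta^{0}$ by $\theta^{0}+\kappa(P-\theta^{0})$,
where the polynomial $P$ is close to $\theta^{0}$ on the support of
$\kappa$, we may assume that $\theta^{0}$ is analytic on $U$.

Take the functions $u_j$ of Lemma~\ref{four}, and set
\[
u=u_1+\dots+u_4,\qquad \delta=\kappa\int_{-\infty}^{x}u\,dx .
\]
Then $\delta\in\mathcal F$, and $L[\theta^{0}+s\delta]=L^{0}+sX_u$ on $U$.
For small real $s\neq0$ the function $\theta^{0}+s\delta$ lies in
$\mathcal E$. Let $h_s$ be a corresponding solution of \eqref{E}. On $V_j$
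we have
\[
L^{0}h_s=-s\,X_{u_j}h_s ,
\]
and the right side has compact support in $W_j$. Apply Lemma~\ref{moment}
and divide by $s$. Using \eqref{poisson}, we get
\[
0=\pair{X_{u_j}h_s}{G_j}=\pair{h_s}{X_{G_j}u_j}=-\pair{X_{G_j}h_s}{u_j}.
\]
Let $s\to0$ along a sequence for which $h_s$ converges weakly. The limit
$h$ satisfies \eqref{E} for $\theta^{0}$, and $\pair{X_{G_j}h}{u_j}=0$ for
each $j$. Lemma~\ref{four} now gives $1\le\frac12$. This contradiction
proves the claim.

Let $U$ run over the balls with rational centre and radius. For each $U$,
let $\chi$ run over the first partial derivatives of a countable dense
subset of $C_c^{\infty}(U)$. Let $N$ run over the positive integers. Remove
from $\mathcal F$ all the resulting sets $\mathcal E(U,\chi,N)$, and also
the zero function. By Baire's theorem, what remains is a dense $G_\delta$.
Let $\theta^{0}$ belong to it.

Suppose that $h$ solves $L^{0}h=0$ on an open subset of
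$\{\theta^{0}_{xxx}\neq0\}$ and is not locally constant. Then
$\pair h\chi\neq0$ for one of our pairs $(U,\chi)$ with $\overline U$
inside that subset. A multiple of $h$ satisfies \eqref{E} for large $N$,
and so $\theta^{0}\in\mathcal E(U,\chi,N)$ for large $N$. This is excluded,
and part 1) follows.

The statement about forward solutions in part 2) follows from part 1) and
Proposition~\ref{necessary}. For backward solutions, note that
\[
\theta(x,y,z,t)\longmapsto-\theta(x,y,-z,-t)
\]
preserves \eqref{heav}, exchanges forward and backward solutions, and
reverses the sign of $\theta_{xxx}$. After the reflection $z\mapsto-z$, the
field \eqref{L0} of the new data is $-\overline{L^{0}}$. By complex
conjugation, part 1) holds for the new data as well, and the forward case
applies.

Finally, if $\theta^{0}_{xxx}$ did not change sign, it would vanish
identically, because its integral along each line parallel to the $x$-axis
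is zero. Since $\theta^{0}$ decays, it would then be zero. So
$\theta^{0}_{xxx}$ takes both signs, and part 3) follows from part 2) and
the embedding $H^{s}_{\mathrm{loc}}(\R^{3})\subset C^{4}$ for $s>11/2$. The
Main Theorem is proved.\qed

\begin{remark}
For real $\lambda$, the field $A+\lambda\p_x$ has local first integrals,
and its flow defines scattering data for every $\theta^{0}\in\mathcal F$.
It is only for nonreal $\lambda$ that the eigenfunction equation imposes a
condition on $\theta^{0}$.
\end{remark}

\begin{remark}
We have not decided whether local forward solutions always exist near
points where $\theta^{0}_{xxx}<0$, where $\{t>0\}$ is the pseudoconcave
side. Nor does the theorem exclude weak solutions with fewer than four
space derivatives.
\end{remark}

\end{document}
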